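\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\dd}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Reifenberg's theorem in $\RR^N$\\ for polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of X.~Liang and S.~Zhang
on bi-H\"older parameterizations of closed sets that are well approximated, in
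every ball, by cones over simplicial complexes. The proof does not stratify the
set, and it works for any finite list of polyhedral cones.
\end{abstract}

\section{Introduction}

Reifenberg's Topological Disk Theorem of 1960 \cite{R} provides local
bi-H\"older parameterizations for closed subsets of $\RR^N$ that stay near an
$n$-plane in every ball centered on them. There are now quantitative versions
\cite{NV}, versions for sets with holes \cite{DT}, and shorter proofs \cite{HW}.

Singular models were introduced by David, De Pauw and Toro \cite{DDT}, who
treated the three minimal cones of dimension 2 in $\RR^3$. In 2026, Liang and
Zhang \cite[Theorem 1.1]{LZ} reached all dimensions. Their models form the family
$\A(\B)$ of blow-up limits of a finite list $\B$ of cones over simplicial
complexes, subject to a non-flat condition. Both proofs first cut the set into
strata and show that each stratum is Reifenberg flat. They then parameterize the
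strata one after another, and finally extend the map to the ambient space.

The purpose of this paper is to show that these steps can be avoided. By a
\emph{polyhedral cone} we mean a finite union of sets, each defined by finitely
many inequalities $\ell\ge 0$ with $\ell$ a linear form. A \emph{polyhedral
family} consists of all isometric images of finitely many polyhedral cones. Every
family $\A(\B)$ of \cite{LZ} is polyhedral; see Remark \ref{rem:LZ}. The dimension
$N$ is fixed throughout. For closed sets $X,Y$ that meet $B(x,r)$, put
\[
 d_{x,r}(X,Y)=\frac1r\max\Big\{\sup_{z\in X\cap B(x,r)}\dd(z,Y),\
 \sup_{z\in Y\cap B(x,r)}\dd(z,X)\Big\}.
\]

\begin{theorem}\label{thm:main}
Every polyhedral family $\A$ in $\RR^N$ admits constants $C,\eps_0>0$ with the
following property. Let $0<\eps<\eps_0$ and let $E\subset\RR^N$ be closed, with
$0\in E$. Assume that for all $x\in E$ and $r>0$ some $Z(x,r)\in\A$ satisfies
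\begin{equation}\label{eq:hyp}
 x\in Z(x,r)\quad\text{and}\quad d_{x,r}(E,Z(x,r))<\eps .
\end{equation}
Then there are $Z\in\A$ with $0\in Z$ and a homeomorphism $f$ of $\RR^N$ such that
\begin{gather}
 B(0,1.9)\subset f(B(0,1.95))\subset B(0,2),\label{eq:balls}\\
 E\cap B(0,1.9)\subset f(Z\cap B(0,1.95))\subset E\cap B(0,2),\label{eq:param}\\
 (1+2C\eps)^{-1}|x-y|^{1+C\eps}<|f(x)-f(y)|<(1+2C\eps)|x-y|^{1/(1+C\eps)},
 \label{eq:holder}\\
 |f(x)-x|<C\eps\label{eq:move}
\end{gather}
for all distinct $x,y\in B(0,1.95)$. When $|x-y|\le2$, the factor $1+2C\eps$ in
\eqref{eq:holder} can be replaced by $1+C\eps$.
\end{theorem}

\begin{remark}
In \cite{LZ}, estimate \eqref{eq:holder} is printed with $1+C\eps$ both as factor
and as exponent. These occurrences of $C$ must be allowed different values.
Indeed, if they are equal and $u=\ln(1+C\eps)$, the left-hand side is smaller than
the right-hand side only when $\ln|x-y|<u/\sinh u<1$, whereas $B(0,1.95)$ has
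diameter $3.9>e$. This is the reason for the coefficient 2. With this necessary
reading, the theorem of Liang and Zhang is the case $\A=\A(\B)$ of
Theorem~\ref{thm:main}, with $f$ restricted to $B(0,1.95)$.
\end{remark}

The proof rests on two facts about the cones, neither of which involves $E$.
First, a map that is $C^1$-close to the identity preserves a polyhedral cone
exactly when its displacement at each point $x$ lies in a certain linear space
$L_x$ (Proposition \ref{prop:sym}). Such maps can therefore be averaged with a
partition of unity. Second, two cones of $\A$ that are $\delta$-close in a large
ball differ, in a smaller ball, by a map that is $O(\delta)$-close to the identity
in $C^1$ (Proposition \ref{prop:rigid}).

We then run a single induction on the scale. At each step we average local maps
that straighten the current image of $Z$ onto the cones approximating $E$. Two
such maps differ by a change of cone and by a map that preserves a cone. The
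average of the cone-preserving parts still preserves the cone. So only the changes
of cone enter the next estimate, and errors do not accumulate.

The infinite composition of averaged local maps is Reifenberg's scheme, in the
form used in \cite{DDT,DT,LZ}. Straightening maps also appear in \cite{LZ}, where
they are built by hand, one spine at a time; here each scale inherits them from
the previous one. Defining faces by tangent cones is an idea of Nef \cite{N}.
Proposition \ref{prop:sym} is an analogue, for nonconvex cones, of Gl\"ockner's
description of diffeomorphisms of a convex polytope by stratified vector fields
\cite{G}; see also \cite{J}. The passage to high powers in
Proposition~\ref{prop:rigid} is borrowed from the classical proof of von Neumann's
closed subgroup theorem \cite{vN}. No result of these works is assumed below.

The paper is organized as follows. Section 2 proves the two facts about cones.
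Section 3 fixes the partitions of unity and compares the cones attached to nearby
balls. Section 4 constructs $f$ and verifies its properties.

\section{Notations and geometric facts}

\subsection{Basic notations}

Balls are open, and $|\cdot|$ is the Euclidean or the operator norm. We fix a
polyhedral family $\A$ and add the empty set to it, which does not affect
Theorem \ref{thm:main}. The family is invariant under isometries and dilations.

Two sets $X,Y$, possibly empty, are \emph{$h$-close in a ball $B$} if each point
of either set that lies in $B$ is at distance at most $h$ from some point of the
other set.

A map $\phi$ \emph{carries $X$ to $Y$ on $U$} if, for every $p\in U$, we have
$p\in X\iff\phi(p)\in Y$.

For a $C^1$ map $u:\RR^N\to\RR^N$ and $r>0$, let
\[
 \|u\|_r=\sup_{\RR^N}\big(r^{-1}|u|+|Du|\big).
\]
A \emph{$(\delta,r)$-map} is a $C^1$ map $\phi:\RR^N\to\RR^N$ with
$\|\phi-\id\|_r\le\delta$. It satisfies
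\begin{equation}\label{eq:lip}
 (1-\delta)|x-y|\le|\phi(x)-\phi(y)|\le(1+\delta)|x-y|.
\end{equation}
If $\delta\le1/2$, then $\phi$ is a diffeomorphism of $\RR^N$, by the contraction
principle and the inverse function theorem. In that case $\phi$ and $\phi^{-1}$
move points by at most $\delta r$, and the chain rule gives
\begin{equation}\label{eq:comp}
 \|u\circ\phi\|_r\le2\|u\|_r,\qquad \|u\circ\phi^{-1}\|_r\le2\|u\|_r .
\end{equation}

\subsection{Definitions and properties of cones}

Consider a polyhedral cone
\begin{equation}\label{eq:cone}
 Y=\bigcup_\alpha Y_\alpha,\qquad
 Y_\alpha=\{y:\ell(y)\ge0\text{ for all }\ell\in\Lambda_\alpha\},
\end{equation}
where $\alpha$ runs over a finite set and each $\Lambda_\alpha$ is a finite set of
linear forms. For $x\in\RR^N$ put
\begin{equation}\label{eq:tangent}
 T_x=\bigcup_{\alpha:\,x\in Y_\alpha}
 \{y:\ell(y)\ge0\text{ for all }\ell\in\Lambda_\alpha\text{ with }\ell(x)=0\}.
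\end{equation}
This is again a polyhedral cone, it is empty exactly when $x\notin Y$, and only
finitely many different cones $T_x$ occur. Near $x$, the set $Y$ coincides with
$x+T_x$. Hence $T_x$ is the tangent cone, or blow-up limit, of $Y$ at $x$:
\begin{equation}\label{eq:limit}
 T_x=\Big\{\lim_{j\to\infty}\frac{y_j-x}{t_j}:\ y_j\in Y,\ t_j\downarrow0\Big\}.
\end{equation}

\begin{definition}{\rm (faces).}
Let $L_x=\{v\in\RR^N:T_x+tv=T_x\text{ for all }t\in\RR\}$, a linear subspace of
$\RR^N$. A face is a connected component of a level set of the map $x\mapsto T_x$
on $\RR^N$. We write $L_S$ for the common value of $L_x$ on a face $S$.
\end{definition}

The faces partition $\RR^N$, and $Y$ is a union of faces. All the forms in
\eqref{eq:tangent} vanish at $x$, so
\begin{equation}\label{eq:xL}
 x\in L_x\quad\text{for every }x\in\RR^N.
\end{equation}

\begin{remark}\label{rem:LZ}
Up to isometry, a family $\B$ of \cite{LZ} consists of finitely many sets
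$T\times\RR^m\times\{0\}$, where $T$ is a finite union of convex cones, each
generated by linearly independent vectors. These sets are polyhedral cones. By
definition, $\A(\B)$ consists of the isometric images of their blow-up limits, so
it is a polyhedral family by \eqref{eq:tangent}. The non-flat condition will play
no role.
\end{remark}

\begin{lemma}\label{lem:faces}
Each face $S$ is an open subset of $L_S$, and $\dim L_x<\dim L_S$ for all
$x\in\overline S\setminus S$.
\end{lemma}

\begin{proof}
By \eqref{eq:xL}, $S\subset L_S$. Given $x\in\RR^N$, take a ball $B$ centered at
$x$ in which $Y$ coincides with $x+T_x$. For $y\in B$, the cone $T_y$ is the
tangent cone of $T_x$ at $y-x$. Since $T_x$ is invariant under translation by
$L_x$, we get $L_x\subset L_y$. If $y\in L_x$, then $y-x\in L_x$, and we also get
$T_y=T_x$. Thus the convex set $B\cap L_x$ lies in the face of $x$, which proves
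the first claim.

If $x\in\overline S\setminus S$, pick $y\in S\cap B$. It is not in the face of $x$,
so $y\notin L_x$. As $y\in L_y$, we conclude that $L_x\subsetneq L_y=L_S$.
\end{proof}

\subsection{Geometrical facts of $\A$}

For an arbitrary $W\in\A$ we define $T_x$ by \eqref{eq:limit}, with $W$ in place
of $Y$, and denote the corresponding linear space by $L_x(W)$.

\begin{proposition}\label{prop:sym}
There is $\eta\in(0,1/2]$, depending only on $\A$, such that the following holds
for every $W\in\A$, every $r>0$ and every $(\eta,r)$-map $s$.
\begin{enumerate}
\item[\rm(i)] If $s$ carries $W$ to $W$ on an open set $U$, then
$s(x)-x\in L_x(W)$ for all $x\in U$.
\item[\rm(ii)] If $s(x)-x\in L_x(W)$ for all $x\in\RR^N$, then $s(W)=W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements are invariant under conjugation by isometries. So it suffices to
find $\eta$ for one polyhedral cone $W=Y$.

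(i) If $T,T'$ are closed sets and $A_jT=T'$ for a sequence of linear maps
$A_j\to I$, then $T=T'$, since $A_jv\to v$ and $A_j^{-1}v\to v$ for every $v$.
There are finitely many cones $T_x$, so we can choose $\eta$ such that $AT_x=T_y$
and $|A-I|\le\eta$ force $T_x=T_y$. For $x\in U$, formula \eqref{eq:limit},
applied with $s$ and with $s^{-1}$, gives $Ds(x)T_x=T_{s(x)}$. Therefore
$T_{s(x)}=T_x$. By \eqref{eq:xL}, both $x$ and $s(x)$ lie in $L_x$.

(ii) For $t\in[0,1]$, the map $h_t=\id+t(s-\id)$ is a diffeomorphism of $\RR^N$.
We show by induction on $\dim L_S$ that $h_t(S)=S$ for every face $S$ and every
$t$. The set $F=\{x:\dim L_x<\dim L_S\}$ is a possibly empty union of faces
already treated, so $h_t(F)=F$. By Lemma \ref{lem:faces}, $F$ contains the
boundary $\overline S\setminus S$ of $S$ in $L_S$.

For $x\in S$, the path $t\mapsto h_t(x)$ starts in $S$, runs in $L_S$ and avoids
$F$. Hence $h_t(S)\subset S$. By the inverse function theorem in $L_S$, the set
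$h_t(S)$ is open in $S$. It is also closed in $S$, because
$h_t(\overline S\setminus S)\subset F$ gives $h_t(S)=h_t(\overline S)\cap S$.
Since $S$ is connected, $h_t(S)=S$. Taking $t=1$ and the union over the faces in
$Y$, we obtain $s(Y)=Y$.
\end{proof}

\begin{proposition}\label{prop:rigid}
There is $K\ge4$, depending only on $\A$, with the following property. If
$0<\delta\le1/K$ and $Z,Z'\in\A$ are $\delta r$-close in $B(x,Kr)$, then some
$(K\delta,r)$-map carries $Z$ to $Z'$ on $B(x,5r)$.
\end{proposition}

\begin{proof}
We may take $x=0$ and $r=1$. Suppose that for each integer $j\ge4$ the choice
$K=j$ fails, for some $Z_j,Z_j'$ and $0<\delta_j\le1/j$. We pass to subsequences
freely, keeping the original indices. Affine maps of $\RR^N$ are viewed as
$(N+1)\times(N+1)$ matrices, among which the isometries form a closed group.

\medskip
\noindent\textbf{Step 1: Reduction to one set.}
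We may assume that $Z_j=Q_j(Y-a_j)$, where $Y$ is a fixed cone as in
\eqref{eq:cone} and $Q_j\to Q$ in $O(N)$. We may also assume that $\ell(a_j)$
converges in $[-\infty,+\infty]$ for each form $\ell$ in \eqref{eq:cone}. Let
$\Lambda$ be the set of forms with a finite limit, and let $b_j$ be the orthogonal
projection of $a_j$ onto $(\bigcap_{\ell\in\Lambda}\ker\ell)^\perp$. Then
$\ell(b_j)=\ell(a_j)$ for $\ell\in\Lambda$. These forms separate the points of
that subspace, so $b_j$ has a limit $b$.

In \eqref{eq:cone}, discard each piece $Y_\alpha$ that involves a form with
$\ell(a_j)\to-\infty$. In the other pieces, drop the forms with
$\ell(a_j)\to+\infty$. Call the resulting cone $Y_\infty$. In any fixed ball,
$Y-a_j$ coincides with $Y_\infty-b_j$ for large $j$. Put $W=Q(Y_\infty-b)$ and
$P_j(y)=Q_j(Q^{-1}y+b-b_j)$, and define $W',P_j'$ from $Z_j'$ in the same way.
The sets $W,W'$ are closed, the isometries $P_j,P_j'$ tend to $I$, and
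\begin{equation}\label{eq:agree}
 Z_j=P_jW\ \text{ and }\ Z_j'=P_j'W'\quad\text{in any fixed ball, for large }j.
\end{equation}
With $W_j=P_j^{-1}P_j'W'$, it follows that
\begin{equation}\label{eq:close}
 W\text{ and }W_j\text{ are $\delta_j$-close in any fixed ball, for large }j.
\end{equation}
Letting $j\to\infty$, we find $W=W'$.

\medskip
\noindent\textbf{Step 2: The linear estimate.}
Among the isometries that map $W$ onto $W_j$, which form a closed set containing
$P_j^{-1}P_j'$, choose $S_j$ with $t_j=|S_j-I|$ minimal. Then $t_j\to0$. We claim
that $t_j=O(\delta_j)$.

If not, we may assume that $t_j>0$, that $\delta_j/t_j\to0$ and that $(S_j-I)/t_j$
converges to a matrix $V$. Fix $t\in\RR$ and let $m_j=\lfloor t/t_j\rfloor$. Since
$\log S_j=t_jV+o(t_j)$, the powers $S_j^m$ with $|m|\le|m_j|$ are uniformly
bounded, and $S_j^{m_j}\to e^{tV}$. In particular $e^{tV}$ is an isometry.

Let $w\in W$. The points $S_j^mw$ with $|m|\le|m_j|$, and their nearest points in
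$W$, stay in a fixed ball. For large $j$ and every $p\in W$ in this ball,
\eqref{eq:close} gives
\[
 \dd(S_jp,W)\le\delta_j,\qquad \dd(S_j^{-1}p,W)=\dd(p,W_j)\le\delta_j .
\]
So each application of the isometry $S_j^{\pm1}$ along this orbit increases the
distance to $W$ by at most $\delta_j$. Hence
$\dd(S_j^{m_j}w,W)\le|m_j|\delta_j\to0$, and $e^{tV}w\in W$. As this holds for both
$t$ and $-t$, we have $e^{tV}W=W$ for all $t$. But then the isometry
$S_je^{-t_jV}=I+o(t_j)$ maps $W$ onto $W_j$, against the minimality of $t_j$. This
proves the claim.

\medskip
\noindent\textbf{Step 3: Cutting off.}
The isometry $R_j=P_jS_jP_j^{-1}$ maps $P_jW$ onto $P_j'W'$, and
$|R_j-I|=O(\delta_j)$. Fix a smooth compactly supported function $\chi$ equal to 1
on $B(0,5)$. By \eqref{eq:agree}, the map $\tau_j=\id+\chi\cdot(R_j-\id)$ carries
$Z_j$ to $Z_j'$ on $B(0,5)$ for large $j$. Since $\|\tau_j-\id\|_1=O(\delta_j)$,
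it is a $(j\delta_j,1)$-map for large $j$, a contradiction.
\end{proof}

\section{Covers, partitions of unity and some estimates}

\subsection{Covers and partitions of unity}

Take a smooth nonnegative partition of unity on $\RR^N$ made of the translates,
along a lattice, of one function supported in $B(0,1)$. Dilating it by $r$, we get
points $x_i$ and a locally finite family of functions $\theta_i\ge0$ such that
\[
 \operatorname{supp}\theta_i\subset B(x_i,r),\qquad \sum_i\theta_i=1,\qquad
 1+r\sum_i|\nabla\theta_i|\le c,
\]
where $c\ge1$ depends only on $N$. We call this the partition at scale $r$. By the
product rule, for any set $J$ of indices and any $C^1$ maps $u_i$,
\begin{equation}\label{eq:glue}
 \Big\|\sum_{i\in J}\theta_iu_i\Big\|_r\le c\,\sup_{i\in J}\|u_i\|_r .
\end{equation}

We can now list all the constants of the proof:
\[
 C_1=20K^2,\quad C_2=4cC_1,\quad C_3=2C_1+4C_2,\quad C_4=cC_3,\quad
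 C=16C_4,\quad \eps_0=\frac{\eta}{5C}.
\]
From here on, $E$ and $\eps<\eps_0$ are as in Theorem \ref{thm:main}. Every
$(\delta,r)$-map below has $\delta\le6C_4\eps<\eta\le1/2$, so \eqref{eq:comp}
applies to it.

\subsection{Comparison of the cones of nearby balls}

We attach a cone $W(x,r)\in\A$ to every $x\in\RR^N$ and $r>0$. If $E$ misses
$B(x,2Kr)$, let $W(x,r)=\emptyset$. Otherwise let $W(x,r)=Z(x',4Kr)$, where $x'$ is
a point of $E$ nearest to $x$. By \eqref{eq:hyp}, we have $x\in W(x,r)$ whenever
$x\in E$, and in all cases
\begin{equation}\label{eq:model}
 E\text{ and }W(x,r)\text{ are $4K\eps r$-close in }B(x,2Kr).
\end{equation}

\begin{lemma}\label{lem:compare}
If $|y-x|<3r$ and $r\le\rho\le4r$, then some $(C_1\eps,r)$-map carries $W(y,\rho)$
to $W(x,r)$ on $B(x,5r)$.
\end{lemma}

\begin{proof}
Since $K\ge4$, the ball $B(x,(K+1)r)$ lies in $B(y,2K\rho)$ and in $B(x,2Kr)$. In
this ball, by \eqref{eq:model}, $E$ is $16K\eps r$-close to $W(y,\rho)$ and
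$4K\eps r$-close to $W(x,r)$. As $16K\eps<1$, the two cones are $20K\eps r$-close
in $B(x,Kr)$. Apply Proposition \ref{prop:rigid} with $\delta=20K\eps\le1/K$.
\end{proof}

\section{Construction of $f$}

Let $Z=W(0,1)$, which contains the origin, and let $r_k=4^{-k}$. Starting from
$f_0=\id$, we shall define
\[
 f_{k+1}=g_k\circ f_k,\qquad \Gamma_k=f_k(Z),
\]
where $g_k$ is a $(C_4\eps,r_{k+1})$-map, so that the following holds for all
$k\ge0$.
\begin{itemize}
\item[(M)] For every $x\in B(0,2+r_k)$, some $(C_2\eps,r_k)$-map carries
$\Gamma_k$ to $W(x,r_k)$ on $B(x,r_k)$.
\end{itemize}

\subsection{Proof of (M) for the base case $k=0$}

Here $\Gamma_0=W(0,1)$ and $|x|<3$. Since $C_1\le C_2$, it is enough to apply
Lemma \ref{lem:compare} with $y=0$ and $\rho=r=1$.

\subsection{Proof of (M) for the inductive step $k+1$}

Assume (M) for $k$, and write $r=r_{k+1}$, so that $r_k=4r$.

\medskip
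\noindent\textbf{Step 1: Definition of $g_k$.}
Let $x\in B(0,2+4r)$. The map given by (M) is a $(4C_2\eps,r)$-map, so it sends
$B(x,4r)$ into $B(x,5r)$. Follow it by the map of Lemma \ref{lem:compare} that
carries $W(x,4r)$ to $W(x,r)$. By \eqref{eq:comp}, the composition $\phi_x$
satisfies
\begin{equation}\label{eq:chart}
 \|\phi_x-\id\|_r\le C_3\eps,\qquad
 \phi_x\text{ carries }\Gamma_k\text{ to }W(x,r)\text{ on }B(x,4r).
\end{equation}
Take the partition at scale $r$. Put $\phi_i=\phi_{x_i}$ if $x_i\in B(0,2+4r)$ and
$\phi_i=\id$ otherwise, and set
\[
 g_k=\sum_i\theta_i\phi_i .
\]
By \eqref{eq:glue}, this is a $(C_4\eps,r)$-map.

\medskip
\noindent\textbf{Step 2: Averaging in one cone.}
Fix $x\in B(0,2+r)$, and write $W=W(x,r)$, $\phi=\phi_x$ and
$J=\{i:|x_i-x|<3r\}$. For $i\in J$ we have $x_i\in B(0,2+4r)$, and
Lemma \ref{lem:compare} gives a $(C_1\eps,r)$-map $\tau_i$ that carries $W(x_i,r)$
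to $W$ on $B(x,5r)$. The ball $B(x_i,r)$ lies in $B(x,4r)$, and its image under
$\phi_i$ lies in $B(x,5r)$. So, by \eqref{eq:chart}, both $\tau_i\circ\phi_i$ and
$\phi$ carry $\Gamma_k$ to $W$ on $B(x_i,r)$. Moreover
\[
 \|\tau_i\circ\phi_i-\phi\|_r\le(2C_1+2C_3)\eps\le3C_3\eps .
\]
Hence $\tau_i\circ\phi_i\circ\phi^{-1}$ is a $(6C_3\eps,r)$-map that carries $W$ to
$W$ on the open set $\phi(B(x_i,r))$. By Proposition \ref{prop:sym}(i),
\[
 \tau_i(\phi_i(p))-\phi(p)\in L_{\phi(p)}(W)\quad\text{for }p\in B(x_i,r).
\]
Since $L_{\phi(p)}(W)$ is a linear space and $\theta_i$ is supported in
$B(x_i,r)$, the map
\[
 v=\sum_{i\in J}\theta_i\cdot(\tau_i\circ\phi_i-\phi)
\]
satisfies $v(p)\in L_{\phi(p)}(W)$ for every $p\in\RR^N$. By \eqref{eq:glue} and
\eqref{eq:comp}, $s=\id+v\circ\phi^{-1}$ is a $(6C_4\eps,r)$-map, and
Proposition \ref{prop:sym}(ii) gives $s(W)=W$. Consequently
\begin{equation}\label{eq:average}
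 \phi+v=s\circ\phi\ \text{ carries }\Gamma_k\text{ to }W\text{ on }B(x,4r).
\end{equation}

\medskip
\noindent\textbf{Step 3: Recovering the constant $C_2$.}
On $B(x,2r)$, the functions $\theta_i$ with $i\notin J$ vanish. On that ball we
therefore have
\begin{equation}\label{eq:key}
 \phi+v=\sum_{i\in J}\theta_i\cdot(\tau_i\circ\phi_i)=g_k+u,\qquad\text{where }\
 u=\sum_{i\in J}\theta_i\cdot\big((\tau_i-\id)\circ\phi_i\big).
\end{equation}
The map $u$ is defined on all of $\RR^N$. By \eqref{eq:comp} and \eqref{eq:glue},
$\|u\|_r\le2cC_1\eps$, a bound in which $C_2$ does not appear. Using
\eqref{eq:comp} once more, we see that $\psi=\id+u\circ g_k^{-1}$ satisfies
$\|\psi-\id\|_r\le4cC_1\eps=C_2\eps$.

Let $q\in B(x,r)$. Then $p=g_k^{-1}(q)$ lies in $B(x,2r)$, and \eqref{eq:average}
and \eqref{eq:key} give
\[
 q\in\Gamma_{k+1}\iff p\in\Gamma_k\iff g_k(p)+u(p)\in W\iff\psi(q)\in W .
\]
Thus $\psi$ carries $\Gamma_{k+1}$ to $W$ on $B(x,r)$, and (M) holds for $k+1$.

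\subsection{$f$ is bi-H\"older}

Put $\delta=C_4\eps$. Since $|f_{k+1}-f_k|\le\delta r_{k+1}$, the maps $f_k$
converge uniformly on $\RR^N$ to a continuous map $f$, and
\begin{equation}\label{eq:tail}
 |f-f_k|\le\delta r_k/3\quad\text{for all }k\ge0 .
\end{equation}
The case $k=0$ gives \eqref{eq:move}.

Let $x,y\in\RR^N$ with $d=|x-y|>0$, and let $k\ge0$ be the least integer with
$2^{-k}\le d$. Then $k\le1+2\ln^+(1/d)$, where $\ln^+=\max\{\ln,0\}$. By
\eqref{eq:lip}, the distance $d_k=|f_k(x)-f_k(y)|$ satisfies
\[
 r_k\le2^{-k}d\le(1-\delta)^kd\le d_k\le(1+\delta)^kd .
\]
By \eqref{eq:tail}, $|f(x)-f(y)|$ differs from $d_k$ by at most
$\delta r_k\le\delta d_k$. So the ratio $\lambda=|f(x)-f(y)|/d$ lies between
$(1-\delta)^{k+1}$ and $(1+\delta)^{k+1}$. In particular $f$ is injective. With
$a=C\eps=16\delta<1/10$, we obtain
\begin{equation}\label{eq:log}
 |\ln\lambda|\le2\delta(k+1)\le\frac a4\big(1+\ln^+(1/d)\big).
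\end{equation}
For $\kappa\in\{1,2\}$, estimate \eqref{eq:holder} with the factor $1+\kappa a$
reads
\[
 -\ln(1+\kappa a)+a\ln d<\ln\lambda<\ln(1+\kappa a)-\frac{a}{1+a}\ln d .
\]
If $d\le1$, this follows from \eqref{eq:log}, because $\ln(1+a)$ and $a/(1+a)$ both
exceed $a/4$. If $d>1$, it suffices that $(1/4+\ln d)\,a<\ln(1+\kappa a)$. This
holds for $\kappa=1$ and $d\le2$, since $\ln(1+a)\ge0.95a$. It holds for
$\kappa=2$ and $d\le4$, since $\ln(1+2a)\ge1.8a$. We have proved
\eqref{eq:holder} and the last sentence of the theorem.

\subsection{$f$ parameterizes $E$}

Since $f$ is continuous and $f-\id$ is bounded, $f$ maps closed sets to closed
sets. Its image is dense by \eqref{eq:tail}, because each $f_k$ is onto. Being
injective, $f$ is a homeomorphism of $\RR^N$. We claim that
\begin{equation}\label{eq:equal}
 f(Z)\cap B(0,2)=E\cap B(0,2).
\end{equation}

Let $x\in B(0,2)$, and let $\psi$ be the map given by (M) for $x$ and $k$. If
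$x\in\Gamma_k$, then $\psi(x)\in W(x,r_k)$, and \eqref{eq:model} gives
$\dd(x,E)\le(C_2+4K)\eps r_k$. Now take $z\in Z$ with $f(z)\in B(0,2)$, apply this
to $x=f_k(z)$ for large $k$, and let $k\to\infty$. Since $E$ is closed, $f(z)\in E$.

Conversely, if $x\in E\cap B(0,2)$, then $x\in W(x,r_k)$. The point $\psi^{-1}(x)$
lies in $B(x,r_k)$, and hence in $\Gamma_k$. By \eqref{eq:tail},
$\dd(x,f(Z))\le2r_k$ for every $k$. Since $f(Z)$ is closed, $x\in f(Z)$, and
\eqref{eq:equal} follows.

Finally, $f$ is a bijection of $\RR^N$ that moves points by at most
$\delta/3<0.05$. This gives \eqref{eq:balls}, and \eqref{eq:balls} together with
\eqref{eq:equal} gives \eqref{eq:param}. The proof of Theorem \ref{thm:main} is
complete. \qed

\begin{thebibliography}{DDT08}

\bibitem[DDT08]{DDT}
G.~David, T.~De Pauw and T.~Toro,
A generalization of Reifenberg's theorem in $\RR^3$,
\emph{Geom. Funct. Anal.} 18 (2008), 1168--1235.

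\bibitem[DT12]{DT}
G.~David and T.~Toro,
Reifenberg parameterizations for sets with holes,
\emph{Mem. Amer. Math. Soc.} 215 (2012), no.~1012.

\bibitem[Gl22]{G}
H.~Gl\"ockner,
Diffeomorphism groups of convex polytopes,
arXiv:2203.09285 (2022).

\bibitem[HW10]{HW}
G.~Hong and L.~Wang,
A new proof of Reifenberg's topological disc theorem,
\emph{Pacific J. Math.} 246 (2010), no.~2.

\bibitem[Ja26]{J}
J.~Jakob,
Diffeomorphism groups of compact locally polyhedral manifolds,
arXiv:2606.14423 (2026).

\bibitem[LZ26]{LZ}
X.~Liang and S.~Zhang,
A generalization of Reifenberg's theorem in $\RR^N$ for flat cones,
arXiv:2604.11418 (2026).

\bibitem[NV17]{NV}
A.~Naber and D.~Valtorta,
Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic
maps, \emph{Ann. of Math.} 185 (2017), 131--227.

\bibitem[Ne78]{N}
W.~Nef,
\emph{Beitr\"age zur Theorie der Polyeder}, Herbert Lang, Bern, 1978.

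\bibitem[Re60]{R}
E.~R.~Reifenberg,
Solution of the Plateau problem for $m$-dimensional surfaces of varying
topological type, \emph{Acta Math.} 104 (1960), 1--92.

\bibitem[vN29]{vN}
J.~von Neumann,
\"Uber die analytischen Eigenschaften von Gruppen linearer Transformationen und
ihrer Darstellungen, \emph{Math. Z.} 30 (1929), 3--42.

\end{thebibliography}

\end{document}
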